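\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Natural boundaries for zeta functions of graphs]{Natural boundaries for zeta functions of graphs with Heisenberg actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

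\begin{abstract}
Let $Y$ be the standard Cayley graph of the discrete Heisenberg group. We prove that the $L^2$ zeta function of $Y$ cannot be continued across any boundary point of its known domain. The obstruction is that the spectral measure of $Y$ fails, on every interval of the spectrum, to be H\"older continuous of any order greater than $1/2$. It follows that a group of polynomial growth is virtually abelian if and only if the zeta function of each of its periodic graphs continues to the complement of a finite set. The proof finds energy levels of Harper's operator that are stationary as functions of the flux.
\end{abstract}

\maketitle

\section{Introduction}

The Ihara zeta function of a finite graph is an Euler product over cycles, and it is a rational function. An infinite periodic graph has a similar Euler product, and the basic question is how far this product can be continued.

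Let a group $\pi$ act freely on a graph $Y$ with finite quotient $X$. Write $\delta$ for the adjacency operator of $Y$, and $Q$ for multiplication by the degree minus one. Clair and Mokhtari-Sharghi~\cite{cms1} introduced the \emph{$L^2$ zeta function} $Z_Y$ and proved that, for small $u$,
\begin{equation}\label{eq:zeta}
 Z_Y(u)^{-1}=(1-u^2)^{-\chi(X)}\Det_\pi(I-\delta u+Qu^2).
\end{equation}
Here $\Det_\pi=\exp\Tr_\pi\log$, and $\Tr_\pi$ sums the diagonal entries over one vertex from each orbit. When $Y$ is $q+1$ regular, put
\[
 \mathcal C=\{\abs u=q^{-1/2}\}\cup[-1,-1/q]\cup[1/q,1],
\]
and let $\Omega$ be the component of $\C-\mathcal C$ containing $0$. Then $Z_Y$ is holomorphic on $\Omega$~\cite{cms2}.

Clair~\cite{clairZ} showed that $Z_Y$ is algebraic when $\pi=\Z$, and described three possibilities for other groups. The zeta function might be algebraic, it might continue with infinitely many sheets, or singularities might fill $\mathcal C$ and stop the continuation. The square grid is of the second kind~\cite{clairGrid}. The same paper calls continuation the fundamental problem of the subject, and names certain graphs with totally disconnected spectrum from~\cite{gz2} as candidates for the third kind. Guido and Isola~\cite{gi} continue $Z_Y$ through gaps in the spectrum. A natural boundary is implicit in the work of Grigorchuk and \.Zuk~\cite{gz1} on the lamplighter group, which has a Cayley graph with a dense set of eigenvalues. That group has exponential growth, and the eigenvalues depend on its torsion.

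This paper shows that the third possibility occurs for the simplest nonabelian torsion free nilpotent group,
\[
 H=\langle a,b\mid [a,b]\text{ is central}\rangle .
\]
Theorem~\ref{thm:main} says that for the Cayley graph of $H$ with generators $a,b$, \emph{all of $\partial\Omega$ is a natural boundary}. Theorem~\ref{thm:sub} produces a graph with a natural boundary for every finitely generated group containing $H$. Theorem~\ref{thm:poly} then settles the continuation problem for groups of polynomial growth: continuation past $\mathcal C$ is possible for all graphs exactly when the group is virtually abelian.

These results come from a statement about spectral measures. The spectrum of the Cayley graph of $H$ is $[-4,4]$~\cite{bvz}. Its spectral measure $\mu$ has no atoms, and $\mu(J)=O(1/\log(1/\abs J))$ for short intervals $J$~\cite[Theorem 1]{bordenave}. Theorem~\ref{thm:rough} shows that for each $\alpha>1/2$, every subinterval of the spectrum contains arbitrarily short intervals with $\mu(J)\ge\abs J^\alpha$. So there is no subinterval on which $\mu$ has a bounded density.

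One consequence is that the cogrowth series of $H$ has a natural boundary, and so is not D-finite. Kontsevich had asked whether cogrowth series of linear groups are always D-finite. The answer is negative for amenable groups of superpolynomial growth~\cite{bm}. Pak and Soukup~\cite{ps} studied the nilpotent case and expected $H$ to be a counterexample. Section~\ref{sec:examples} covers this, along with higher Heisenberg groups and other generating sets.

Here is the idea of the proof. The measure $\mu$ is the average over the flux $\theta$ of the density of states of Harper's operator. Near $\theta=1/n$ that operator has extremely thin bands, and each band splits into far thinner levels. This hierarchy was found by Azbel~\cite{azbel} and Wilkinson~\cite{wilkinson} and established by Helffer and Sj\"ostrand~\cite{hs}. The new step is to follow it as $\theta$ varies. A band drifts, while the levels inside it move across the band at a nonconstant speed. For a suitable level the two motions cancel at some value of $\theta$. That level then contributes a spike to $\mu$, like a van Hove singularity. All other contributions to $\mu$ are positive, so nothing can remove the spike.

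The argument for Cayley graphs uses a rotational symmetry of the generating set, and we do not treat generating sets without one. We also make no claim about absolute continuity of $\mu$.

\subsection{Weyl Quantization}
We collect the facts needed from semiclassical analysis; see \cite[Chapter 4]{zworski} and \cite[Chapters 7 and 9]{ds}. Let $C_b^\infty$ be the space of functions $s(x,\xi)$ on $\R^2$ that are bounded together with all derivatives, and let $\Sch$ denote Schwartz space. For $0<\theta\le1$ put
\[
 \Op(s)f(x)=\frac1\theta\iint e^{2\pi i(x-y)\xi/\theta}\,
 s\Bigl(\frac{x+y}2,\xi\Bigr)f(y)\,dy\,d\xi .
\]
The following hold uniformly for symbols in bounded subsets of $C_b^\infty$.
\begin{enumerate}
\item[(W1)] $\Op(s)$ is bounded on $L^2(\R)$, with adjoint $\Op(\bar s)$. If $\abs s\le1$ then $\norm{\Op(s)}\le1+O(\theta)$.
\item[(W2)] $\Op(s)\Op(s')=\Op(s\#s')$, where $s\#s'$ has an asymptotic expansion in powers of $\theta$ with bidifferential terms, beginning
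\[
 s\#s'=ss'+\frac{\theta}{4\pi i}\{s,s'\}+O(\theta^2),
 \qquad \{s,s'\}=s_\xi s'_x-s_xs'_\xi .
\]
The expansion holds in $C_b^\infty$. It holds in $\Sch$ if one factor is bounded in $\Sch$.
\item[(W3)] If $s\in\Sch$ then $\Op(s)$ is of trace class, with trace $\theta^{-1}\int s$.
\end{enumerate}
Repeated use of (W2) gives the elliptic estimate:
\begin{enumerate}
\item[(W4)] If $\abs{s'}\ge c>0$ on the support of $s$, and $\Op(s')f=0$, then $\norm{\Op(s)f}=O(\theta^\infty)\norm f$.
\end{enumerate}
As usual, $O(\theta^\infty)$ means $O(\theta^N)$ for every $N$. Inner products are linear in the first variable, and $c,C$ are positive constants that may change from line to line.

\section{Graphs with Heisenberg actions}

Let $h\in\C[H]$ be self-adjoint. Its spectral measure $\mu$ is the probability measure whose $k$th moment is the coefficient of the identity in $h^k$. The first step is a Fourier transform in the center of $H$.

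Represent $a$ and $b$ on $L^2(\R)$ by
\[
 Uf(x)=e^{2\pi ix}f(x),\qquad Vf(x)=f(x+\theta),
\]
so that $VU=e^{2\pi i\theta}UV$. Write $z=(x,\xi)$ and $\T^2=\R^2/\Z^2$. For $m\in\Z^2$, the operators $W_m=\Op(e^{2\pi im\cdot z})=e^{\pi i\theta m_1m_2}U^{m_1}V^{m_2}$ satisfy
\begin{equation}\label{eq:twist}
 W_mW_{m'}=e^{\pi i\theta(m_2m_1'-m_1m_2')}W_{m+m'} .
\end{equation}
For any real $\theta$, this rule defines a twisted convolution on $\Z^2$. Given a real $p\in C^\infty(\T^2)$, let $\mu_{p,\theta}$ be the spectral measure of twisted convolution by $\hat p$ on $l^2(\Z^2)$, taken at the delta function at $0$. Its $k$th moment is the coefficient of $W_0$ in $(\sum\hat p(m)W_m)^k$. It is supported within $\sum_{m\ne0}\abs{\hat p(m)}$ of $\hat p(0)$. Changing the sign of $\theta$ reverses the order of multiplication, so
\begin{equation}\label{eq:even}
 \mu_{p,-\theta}=\mu_{p,\theta}.
\end{equation}

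The element $h$ acts as $\Op(p_\theta)$, where $p_\theta$ is a real trigonometric polynomial of bounded degree depending smoothly on $\theta\in[0,1]$. The polynomial $p_0$ is the Fourier transform of the image of $h$ in $\C[\Z^2]$. Put $\mu_\theta=\mu_{p_\theta,\theta}$. The center of $H$ acts by the scalars $e^{2\pi ik\theta}$, so comparing moments gives
\begin{equation}\label{eq:average}
 \mu=\int_0^1\mu_\theta\,d\theta .
\end{equation}

There is a second family of operators on $L^2(\R)$. Choose $\eta$ with $1/\theta-\eta\in\Z$, and for $\gamma\in\Z^2$ put
\[
 T_\gamma f(x)=e^{\pi i\eta\gamma_1\gamma_2}\,
 e^{2\pi i\gamma_2(x-\gamma_1)/\theta}f(x-\gamma_1).
\]
These unitary operators satisfy \eqref{eq:twist} with $\eta$ in place of $\theta$. Also
$T_\gamma\Op(s)T_\gamma^*=\Op(s(\cdot-\gamma))$, so they commute with $\Op(p)$ for periodic $p$. For Schwartz functions, integration by parts gives
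\begin{equation}\label{eq:decay}
 \abs{\inner f{T_\gamma f'}}\le(1+\abs\gamma)^{-N}\norm f_{(N)}\norm{f'}_{(N)},
\end{equation}
where $\norm\cdot_{(N)}$ is a seminorm on $\Sch$ independent of $\theta$. Schur's test for the Gram matrix gives
\begin{equation}\label{eq:schur}
 \sum_\gamma\abs{\inner v{T_\gamma f}}^2\le\norm v^2\sum_\gamma\abs{\inner f{T_\gamma f}} .
\end{equation}

The next lemma lets a single function bound $\mu_{p,\theta}$ from below. It is a form of the duality between the $W_m$ and the $T_\gamma$ studied in \cite{rieffel, janssen}.

\begin{Lemma}\label{lem:bessel}
Suppose $\sum_\gamma\abs{\inner v{T_\gamma f}}^2\le C_0\norm v^2$ for all $v\in L^2(\R)$. If $\nu$ is the spectral measure of $\Op(p)$ at $f$, then $\mu_{p,\theta}\ge\theta\nu/C_0$.
\end{Lemma}

\begin{proof}
Let $\chi_y$ be the indicator function of $[y,y+\theta)$. Parseval's identity on intervals of length $\theta$, and a direct calculation, give
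\[
 \int_0^1\sum_\gamma\abs{\inner v{T_\gamma\chi_y}}^2dy=\theta^2\norm v^2,
 \qquad
 \int_0^1\inner{W_m\chi_y}{\chi_y}\,dy=
 \begin{cases}\theta&m=0,\\0&m\ne0.\end{cases}
\]
Let $r$ be a real polynomial and $B=r(\Op(p))$. Since $B$ commutes with the $T_\gamma$,
\[
 \theta^2\norm{Bf}^2=\int_0^1\sum_\gamma\abs{\inner{B\chi_y}{T_\gamma f}}^2dy
 \le C_0\int_0^1\norm{B\chi_y}^2dy=C_0\theta\int r^2\,d\mu_{p,\theta}.
\]
The left side is $\theta^2\int r^2d\nu$. Both measures have compact support, so the Weierstrass theorem finishes the proof.
\end{proof}

\subsection{Landau levels}
We need to control derivatives with respect to $\theta$, but only crudely. Suppose given a sequence $\eps=\eps_n\to0$, and compact intervals $\Theta_n\subset[\eps/C,C\eps]$ of length at least $\eps^2$. A \emph{family} depends on $n$, and smoothly on $\theta\in\Theta_n$. Estimates and limits are uniform in $\theta$, and we freely discard finitely many $n$.

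A family of numbers, of Schwartz functions, or of elements of $C^\infty(\T^2)$ is \emph{moderate} if each seminorm of each $\theta$-derivative, of order zero or more, is $O(\eps^{-M})$ for some $M$. It is \emph{negligible} if all of these are $O(\eps^\infty)$. We will use the following observation several times:
\begin{equation}\label{eq:interp}
 \text{a moderate family with $L^2$ norm $O(\eps^\infty)$ is negligible.}
\end{equation}
Indeed, $\norm{Df}^2\le\norm f\,\norm{D^*Df}$ for a differential operator $D$, which controls the seminorms. For derivatives in $\theta$, use
$\norm{\partial_\theta f}\le2\eps^{-N}\sup\norm f+\eps^N\sup\norm{\partial_\theta^2f}$
with $N$ large, and induct.

A \emph{ring} of a real function $p_\infty\in C^\infty(\T^2)$ is a compact annulus $\Ring\subset\R^2$ with three properties. It is disjoint from its other $\Z^2$ translates, it contains no critical point of $p_\infty$, and it is a union of closed level curves, one for each value in an interval $[t_-,t_+]$. Let $A(t)$ be the area enclosed by the curve of value $t$. Then $\abs{A'(t)}$ is the period of the Hamiltonian flow on that curve. In particular $A$ has a smooth inverse, which we call $F$.

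The following is a version of the Bohr--Sommerfeld rule~\cite{hr} and of the first step in~\cite{hs}. We give a proof because we need it for symbols that converge at no particular rate.

\begin{Prop}\label{prop:levels}
Let $p$ be a moderate family of real functions converging to $p_\infty$ in $C^\infty(\T^2)$, and put $P=\Op(p)$. Let $\Ring$ be a ring of $p_\infty$. Let $j=j_n$ be integers such that $j\theta$ stays in a compact subset of the interior of $A([t_-,t_+])$. Then there are moderate families $\lambda\in\R$ and $f\in\Sch(\R)$, with $\norm f=1$, such that:
\begin{enumerate}
\item[(a)] $\lambda=F(j\theta)+o(1)$.
\item[(b)] $(P-\lambda)f$ is negligible, and $\sum_{\gamma\ne0}\abs{\inner f{T_\gamma f}}=O(\eps^\infty)$.
\item[(c)] If the translates of $\Ring$ cover $p_\infty^{-1}[t_-,t_+]$, then $\norm{(P-\lambda)v}\ge c\eps\norm v$ for every $v$ orthogonal to all the $T_\gamma f$.
\end{enumerate}
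\end{Prop}

\begin{proof}
After changing sign and adding a constant, we may assume that $p_\infty$ increases inward on $\Ring$ and that $t_->0$. Choose a real $g_\infty\in C_c^\infty(\R^2)$ which equals $p_\infty$ on $\Ring$, is at least $t_+$ in the hole, and is at most $t_-$ outside. Choose a real $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $\Ring$, and put
\[
 g=g_\infty+\chi\cdot(p-p_\infty),\qquad L=\Op(g).
\]
Then $g=p$ on $\Ring$ and $g\to g_\infty$. The operator $L$ is compact. List its positive eigenvalues as $\lambda_1\ge\lambda_2\ge\cdots$. By (W2) and (W3), $\theta\Tr L^k\to\int g_\infty^k$ for all $k\ge2$. The method of moments then gives
\begin{equation}\label{eq:weyl}
 \theta\cdot\#\{i:\lambda_i\ge t\}\to A(t),
\end{equation}
locally uniformly for $t\in(t_-,t_+)$. So $\lambda=\lambda_j$ satisfies (a). Fix compact intervals $I_0$, $I_1$ such that the closure of the set of values $F(j\theta)$ is interior to $I_0$, $I_0$ is interior to $I_1$, and $I_1\subset(t_-,t_+)$.

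We claim that for some fixed $\rho>0$, the eigenvalue $\lambda$ is simple and no other eigenvalue is within $\rho\theta$ of it. For $t\in I_1$ the set $\{g=t\}$ is a single regular closed curve in $\Ring$. Let $\omega(t)$ be the reciprocal of its period, so that $\omega\to-1/A'$. Let $\alpha\in\R/\Z$ be the angle variable, that is, $\omega(g)$ times the flow time from a fixed transversal. Let $y$ be $e^{2\pi i\alpha}$ times a fixed cutoff function of $g$, with values in $[0,1]$, equal to $1$ on $I_0$ and supported in $I_1$. The symbols $y$ are bounded in $C_b^\infty$, and $\{g,y\}=2\pi i\,\omega(g)y$. Put $\Lambda=\Op(y)$. For $t\in I_0$, both $(\omega(g)-\omega(t))y$ and $\abs y^2-1$ are products of $g-t$ with symbols bounded in $C_b^\infty$. Hence (W1) and (W2) give $\norm\Lambda\le1+O(\theta)$ and
\begin{align}
 (L-t-\theta\omega(t))\Lambda&=(\Lambda+O(\theta))(L-t)+O(\theta^2),\label{eq:ladder1}\\
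 \Lambda^*\Lambda&=I+O(1)(L-t)+O(\theta).\label{eq:ladder2}
\end{align}

Suppose that $\norm{(L-\lambda)v}\le\rho\theta\norm v$ on some two dimensional space. Put $t_0=\lambda$ and $t_{k+1}=t_k+\theta\omega(t_k)$. If $\rho$ is small, then $t_k\in I_0$ for $k\le\rho/\theta$. For a unit vector $v$ in the space, put $v_k=\Lambda^kv$ and $r_k=\norm{(L-t_k)v_k}$. In this range of $k$ the $v_k$ are bounded, and \eqref{eq:ladder1} gives
$r_{k+1}\le(1+C\theta)r_k+C\theta^2$. Thus $r_k\le C_1\rho\theta$. By \eqref{eq:ladder2}, $\norm{v_k}^2\ge1-C_2\rho$. The constants $C_1,C_2$ do not depend on $\rho$. So for $\rho$ small, $L$ has at least two eigenvalues within $2C_1\rho\theta$ of each $t_k$, and these intervals are disjoint. This makes at least $2\rho/\theta$ eigenvalues. But $A(t_k)-A(t_{k+1})=\theta(1+o(1))$, so \eqref{eq:weyl} allows only $(\rho+o(1))/\theta$. This contradiction proves the claim.

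The integral kernel of $L$ is a moderate family in $\Sch(\R^2)$. By the claim and the perturbation theory of a simple eigenvalue, $\lambda$ is moderate. Likewise a unit eigenvector $f$, chosen with $\inner{\partial_\theta f}f=0$, has all its $\theta$-derivatives bounded in $L^2$ by powers of $1/\eps$. Since $f=\lambda^{-1}Lf$, it is moderate in $\Sch$.

Choose a real $\psi\in C_c^\infty$, supported in the interior of $\Ring$ and equal to $1$ on $\Ring\cap p_\infty^{-1}(I_1)$. Put $\Psi=\Op(\psi)$. By (W4) and \eqref{eq:interp}, both $(P-\lambda)f=\Op(p-g)f$ and $f-\Psi f$ are negligible. For $\gamma\ne0$ the supports of $\psi$ and $\psi(\cdot-\gamma)$ are disjoint, so (W2) gives $\inner f{T_\gamma f}=O(\eps^\infty)$ uniformly in $\gamma$. Taking the geometric mean with \eqref{eq:decay} makes this estimate summable, and proves (b).

For (c), note that if $s$ is bounded in $\Sch(\R^2)$ then
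\begin{equation}\label{eq:period}
 \sum_\gamma\norm{\Op(s)T_\gamma^*v}^2
 =\Bigl\langle\Op\Bigl(\sum_\gamma(\bar s\#s)(\cdot-\gamma)\Bigr)v,v\Bigr\rangle
 \le C\norm v^2 .
\end{equation}
By the covering hypothesis, $1-\sum\psi(\cdot-\gamma)^2$ is $p-\lambda$ times a symbol bounded in $C_b^\infty$. Taking $s=\psi$ and using (W2), we get
\begin{equation}\label{eq:ims}
 \norm v^2\le2\sum_\gamma\norm{\Psi T_\gamma^*v}^2+C\norm{(P-\lambda)v}^2 .
\end{equation}
Next, (W2) gives $(L-\lambda)\Psi=B(P-\lambda)+\theta^2B'$, where $B$ has symbol
\[
 \psi+\frac{\theta}{2\pi i}\,\frac{\{p,\psi\}}{p-\lambda}
\]
and the symbols of $B$ and $B'$ are bounded in $\Sch$. If $v$ is orthogonal to every $T_\gamma f$, the claim gives
\[
 \norm{\Psi T_\gamma^*v}^2\le\abs{\inner v{T_\gamma(\Psi f-f)}}^2
 +(\rho\theta)^{-2}\norm{(L-\lambda)\Psi T_\gamma^*v}^2 .
\]
Sum over $\gamma$, using \eqref{eq:decay}, \eqref{eq:schur} and \eqref{eq:period}, and substitute in \eqref{eq:ims}. The result is
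$\norm v^2\le C\theta^{-2}\norm{(P-\lambda)v}^2+C\theta^2\norm v^2$, which proves (c).
\end{proof}

By (b), \eqref{eq:schur} and Lemma~\ref{lem:bessel}, for each $N$ and all large $n$ we have
\begin{equation}\label{eq:mass}
 \mu_{p,\theta}\bigl([\lambda-\eps^N,\lambda+\eps^N]\bigr)\ge\theta/4 .
\end{equation}

\subsection{The effective symbol}
Return to $h$. Let $t_*$ be a regular value of $p_0$ whose level set in $\T^2$ is a single contractible curve. The nearby level curves lift to a ring satisfying the hypothesis of (c). Apply Proposition~\ref{prop:levels} to $p=p_\theta$, with
\[
 \eps=\frac1n,\qquad \theta=\frac1{n+\eta},\qquad -1\le\eta\le1,\qquad j=\lfloor nA(t_*)\rfloor .
\]
Then $\lambda\to t_*$. Following~\cite{hs}, we show that the part of $P$ near $\lambda$ is again an operator with periodic symbol, now at flux $\eta$.

\begin{Prop}\label{prop:effective}
There is a family of real functions $\beta=\beta_\eta\in C^\infty(\T^2)$ such that $\beta-\lambda$ is negligible and
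$\mu_\theta\ge\theta\,\mu_{\beta,\eta}$.
\end{Prop}

\begin{proof}
Let $\Pi_0$ be the orthogonal projection on the closed span of the $T_\gamma f$. By (b), the Gram matrix of these vectors is $I+O(\eps^\infty)$. By (b), \eqref{eq:decay} and \eqref{eq:schur}, it follows that $\norm{(P-\lambda)\Pi_0}=O(\eps^\infty)$. So $P-\lambda$ differs by $O(\eps^\infty)$ from $(I-\Pi_0)(P-\lambda)(I-\Pi_0)$. By (c), there is $c_0>0$ such that
\begin{equation}\label{eq:gap}
 \text{each $t$ in the spectrum of $P$ has $\abs{t-\lambda}=O(\eps^\infty)$ or $\abs{t-\lambda}\ge3c_0\eps$.}
\end{equation}
Let $\Pi$ be the spectral projection for the first part. Integrating resolvents around $\abs{t-\lambda}=2c_0\eps$ shows that $\norm{\Pi-\Pi_0}=O(\eps^\infty)$. Hence $\Pi$ maps the range of $\Pi_0$ onto its own range. Put $f_1=\Pi f$. The $T_\gamma f_1$ then span a dense subspace of the range of $\Pi$.

We check that $f_1$ is moderate. The iterated commutators of $P$ with $x$ and $\partial_x$ are bounded on $L^2$ by powers of $1/\eps$, and the $\theta$-derivatives of $P$ act on $\Sch$ with bounds of the same kind. Apply the identity $[D,B^{-1}]=-B^{-1}[D,B]B^{-1}$ repeatedly, with $D=x,\partial_x,\partial_\theta$. It shows that the resolvents of $P$ on the circle above, which have norm $O(1/\eps)$, preserve moderate families. So $f_1$ is moderate, and $f_1-f$ is negligible by \eqref{eq:interp}.

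For $v\in\Sch$ put $G(v)=\sum_\gamma\inner v{T_\gamma v}T_\gamma$. The multiplication rule for the $T_\gamma$ shows that $G(v)$ is self-adjoint. It also shows that $G(Bv)=BG(v)B^*$, coefficient by coefficient, whenever $B$ is an absolutely convergent series in the $T_\gamma$. The coefficients of $G(f_1)-I$ have absolute sum $O(\eps^\infty)$, so the binomial series defines $G(f_1)^{\pm1/2}$ as such series. Put
\[
 \varphi=G(f_1)^{-1/2}f_1 .
\]
Then $G(\varphi)=I$, and the $T_\gamma\varphi$ form an orthonormal basis of the range of $\Pi$. By \eqref{eq:decay}, $G(f_1)$ has the same commutator and derivative bounds as $P$. Writing $G(f_1)^{-1/2}$ as a Cauchy integral of resolvents shows that $\varphi$ is moderate.

Define $\beta$ by its Fourier coefficients $\hat\beta(\gamma)=\inner{P\varphi}{T_\gamma\varphi}$. It is real because $T_\gamma^*=T_{-\gamma}$, and moderate by \eqref{eq:decay}. The $L^2$ norm of $\beta-\lambda$ is $\norm{(P-\lambda)\varphi}=O(\eps^\infty)$, so $\beta-\lambda$ is negligible. Finally, $P$ commutes with the $T_\gamma$, so
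\begin{equation}\label{eq:Pphi}
 P^k\varphi=\Bigl(\sum_\gamma\hat\beta(\gamma)T_\gamma\Bigr)^k\varphi
\end{equation}
for all $k$. The spectral measure of $P$ at $\varphi$ is therefore $\mu_{\beta,\eta}$. Apply Lemma~\ref{lem:bessel} with $C_0=1$.
\end{proof}

The function $\beta$ is very nearly constant, and we need to know its shape after rescaling. At $\eta=0$ this can be read from a finite determinant. Call $h$ \emph{rotation invariant} if it is fixed by an automorphism of $H$ that acts on the abelianization $\Z^2$ with order $3$, $4$ or $6$. Call a function on $\T^2$ \emph{rotation invariant} if it is fixed by an affine automorphism whose linear part has no real eigenvalue. If $h$ is rotation invariant, so is $p_0$.

\begin{Prop}\label{prop:shape}
Put $w=\max_z\abs{\beta_0(z)-\beta_0(0)}$. Then $w>0$ for large $n$. Along a subsequence, $(\beta_0-\beta_0(0))/w$ converges in $C^\infty(\T^2)$ to a nonconstant function $K$. If $h$ is rotation invariant, so is $K$.
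\end{Prop}

\begin{proof}
At $\theta=1/n$ we have $T_{(1,0)}=V^{-n}$ and $T_{(0,1)}=U^n$, and these commute. The Bloch transform identifies $L^2(\R)$ with $L^2([0,1)^2;\C^n)$. On the fiber over $z=(z_1,z_2)$, $T_\gamma$ acts as $e^{2\pi i\gamma\cdot z}$, while $U$ and $V$ act as
\begin{equation}\label{eq:fiber}
 e^{2\pi iz_2/n}U_0,\qquad e^{-2\pi iz_1/n}V_0 .
\end{equation}
Here $U_0,V_0$ are the clock and shift matrices of order $n$. Let $M(z)$ be the matrix by which $h$ acts. It is entire in $z$, self-adjoint for real $z$, and $\Z^2$ periodic up to conjugacy.

Since the $T_\gamma\varphi$ are an orthonormal basis of the range of $\Pi$, almost every fiber of that range is the line spanned by $\varphi(z)$. By \eqref{eq:Pphi}, $M(z)$ acts on this line as $\beta_0(z)$. By continuity and \eqref{eq:gap}, for every real $z$ the number $\beta_0(z)$ is a simple eigenvalue of $M(z)$, and the others are at least $3c_0/n$ from $\lambda$.

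From \eqref{eq:fiber}, $\norm{M(z+iy)-M(z)}\le C\abs y/n$ for real $z,y$ with $\abs y\le1$. So there is an open tube $\Sigma=\{\abs{\operatorname{Im}z}<y_0\}$, independent of $n$, on which $M(z)$ has one eigenvalue within $c_0/n$ of $\lambda$ and all others farther than $2c_0/n$. That eigenvalue extends $\beta_0$ holomorphically. Write
\[
 D(z,t)=\det(t-M(z))=(t-\beta_0(z))R(z,t).
\]
Then $R$ is holomorphic and has no zeros for $z\in\Sigma$ and $\abs{t-\lambda}\le2c_0/n$.

The function $D(\cdot,t)$ is periodic, and it is a Laurent polynomial of degree $O(n)$ in $e^{2\pi iz_1/n}$ and $e^{2\pi iz_2/n}$. Hence it lies in a finite dimensional space of trigonometric polynomials that is independent of $n$. By Hurwitz's theorem, the unit vectors of this space with no zero in $\Sigma$ form a compact set. Let $\Sigma'$ be the closed tube of half the width. It follows that $\abs{D(z,t)/D(0,t)}$ lies between two positive constants for $z\in\Sigma'$ and $\abs{t-\lambda}=2c_0/n$. On this circle $\abs{t-\beta_0(z)}$ is between $c_0/n$ and $3c_0/n$, so
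\begin{equation}\label{eq:R}
 c\le\abs{R(z,t)/R(0,t)}\le C\qquad(z\in\Sigma').
\end{equation}
By the maximum principle in $t$, \eqref{eq:R} also holds at $t_0=\beta_0(0)$.

The polynomial $D(\cdot,t_0)$ is not zero. Indeed, $p_\theta$ is nonconstant for large $n$. If $m$ is a vertex of the convex hull of its frequencies, then the corresponding extreme coefficient of $D(\cdot,t_0)$ has absolute value $\abs{\hat p_\theta(m)}^n$. Now
\[
 \beta_0(z)-\beta_0(0)=-D(z,t_0)/R(z,t_0),
\]
so $w>0$. By \eqref{eq:R} and the equivalence of norms in finite dimensions, $(\beta_0-\beta_0(0))/w$ is uniformly bounded on $\Sigma'$. Montel's theorem gives the limit $K$. It is nonconstant because $K(0)=0$ and $\max\abs K=1$.

Suppose $h$ is rotation invariant under $\sigma$. The matrix of $\sigma$ on $\Z^2$ has determinant $1$ and no real eigenvalue, and so $\sigma$ fixes the center. The representations \eqref{eq:fiber} are the irreducible unitary representations of $H$ with the given central character, and they are classified by the scalars $U^n$ and $V^n$. Composing with $\sigma$ therefore sends the one at $z$ to the one at $Sz+z_n$, where $z_n\in\T^2$ and $S$ is a fixed integer matrix conjugate to the transpose of the matrix of $\sigma$. Thus $M(z)$ and $M(Sz+z_n)$ are conjugate, and $\beta_0(Sz+z_n)=\beta_0(z)$. Pass to a subsequence along which $z_n$ converges.
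\end{proof}

\subsection{Stationary levels}
One more fact is needed to make the levels inside a band move at a nonconstant speed.

\begin{Lemma}\label{lem:ring}
Let $K\in C^\infty(\T^2)$ be real, nonconstant and rotation invariant. Then every component of a regular level set is contractible, and $K$ has a ring on which $A$ is not an affine function.
\end{Lemma}

\begin{proof}
Such a component is an embedded circle. If it were not contractible, it and its image under the symmetry would have independent homology classes, and hence nonzero intersection number. This is impossible for two components of one level set. By Sard's theorem, $K$ therefore has a ring.

Suppose $A$ is affine on every ring. Start from one ring and continue its family of regular level curves outward as far as possible. All of these curves have the same period, since the period $\abs{A'}$ is locally constant. Their areas increase, so their lengths are bounded below. Thus the time average of the speed $\abs{\nabla K}$ on each curve is bounded below. Along the Hamiltonian flow, $\log\abs{\nabla K}$ has derivative bounded by the norm of the Hessian of $K$. So $\abs{\nabla K}\ge c$ on all the curves. The flow of $\pm\nabla K/\abs{\nabla K}^2$ then continues the family beyond any of its members by a fixed increment of $K$. This is impossible, since $K$ is bounded.
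\end{proof}

Call $t$ a \emph{rough point} of a measure $\nu$ if, for every $\alpha>1/2$, each neighborhood of $t$ contains arbitrarily short intervals $J$ with $\nu(J)\ge\abs J^\alpha>0$. The rough points form a closed set, and they remain rough for any measure that dominates a positive multiple of $\nu$. By H\"older's inequality, $\nu$ does not have an $L^r$ density near a rough point for any $r>2$.

\begin{Thm}\label{thm:rough}
Let $h\in\C[H]$ be self-adjoint and rotation invariant. Let $t_*$ be a regular value of $p_0$ whose level set in $\T^2$ is nonempty and connected. For every $\alpha>0$, each neighborhood of $t_*$ contains arbitrarily short intervals $J$ such that
\begin{equation}\label{eq:spike}
 \mu_\theta(J)\ge\abs J^\alpha
 \quad\text{for all $\theta$ in an interval of length at least $\abs J^{1/2+\alpha}$.}
\end{equation}
In particular, $t_*$ is a rough point of $\mu$.
\end{Thm}

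\begin{proof}
The last statement follows from \eqref{eq:spike} and \eqref{eq:average}. To prove \eqref{eq:spike}, we will find a constant $M$ and, along a subsequence of $n$, numbers $\kappa\to0$ and smooth functions $E$ on intervals of $\theta$ of length at least $\kappa^M$, such that:
\begin{enumerate}
\item[(i)] $E\to t_*$ uniformly, and $\abs{E''}\le\kappa^{-M}$;
\item[(ii)] $E'(\theta_0)=O(\kappa^\infty)$ at some point $\theta_0$ of the interval;
\item[(iii)] for each $N$ and all large $n$, $\mu_\theta([E(\theta)-\kappa^N,E(\theta)+\kappa^N])\ge\kappa^M$ throughout the interval.
\end{enumerate}
This is enough. For fixed $N>M$, Taylor's formula gives $\abs{E(\theta)-E(\theta_0)}\le\kappa^{2N-M}$ on an interval of length $\kappa^N$ containing $\theta_0$. Let $J$ have center $E(\theta_0)$ and length $4\kappa^{2N-M}$. By (iii) with $2N$ for $N$, we have $\mu_\theta(J)\ge\kappa^M$ on that interval. Taking $N$ large in terms of $M$ and $\alpha$ gives \eqref{eq:spike}.

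By Lemma~\ref{lem:ring}, the level set of $t_*$ is contractible, so Propositions~\ref{prop:effective} and~\ref{prop:shape} apply. Work along the subsequence that defines $K$, and put
\[
 e(\eta)=\beta_\eta(0),\qquad s=e'(0).
\]
Thus $e$ is the position of the band, $s$ is its speed, and $w$ measures its width. The family $e$ is moderate and tends to $t_*$, while $\beta-e$ is negligible. In particular $w=O(n^{-\infty})$.

Suppose first that $s=O(n^{-\infty})$ along a further subsequence. The measure $\mu_{\beta,\eta}$ is supported within $O(n^{-\infty})$ of $e(\eta)$. So (i)--(iii) hold with $\kappa=1/n$ and $E=e(\eta)$, by Proposition~\ref{prop:effective}.

Otherwise $\abs s\ge n^{-M_0}$ for some $M_0$ and all large $n$. Put
\[
 \kappa=w/\abs s .
\]
Then $\kappa=O(n^{-\infty})$, and so $w\ge\kappa^2$ for large $n$. By Lemma~\ref{lem:ring}, $K$ has a ring whose function $F$ is not affine. Choose $a_1<a_2<a_3$ in the interior of the domain of $F$ so that the points $(a_i,F(a_i))$ are not collinear. Let $m\ne0$ be the slope of the chord from the first to the third. Then
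\begin{equation}\label{eq:chord}
 F(a_1)-ma_1=F(a_3)-ma_3\ne F(a_2)-ma_2 .
\end{equation}
Put
\[
 j=\Bigl\lfloor\frac1{\abs m\kappa}\Bigr\rfloor,\qquad
 \tilde\theta\in\Bigl[\frac{a_1}j,\frac{a_3}j\Bigr],\qquad
 \eta=-\operatorname{sign}(sm)\,\tilde\theta .
\]
Note that $\tilde\theta$ is comparable to $\kappa$.

Consider the symbols $\tilde p=(\beta_\eta-e(\eta))/w$, as a family in $\tilde\theta$ with scale $\eps=\kappa$. All their derivatives are $O(1/w)=O(\kappa^{-2})$, so the family is moderate. In every seminorm, $\tilde p$ differs from $(\beta_0-e(0))/w$ by
\[
 \abs\eta\,O(n^{-\infty})/w=O(n^{-\infty})/\abs s=o(1).
\]
Hence $\tilde p\to K$. Apply Proposition~\ref{prop:levels} a second time, to $\tilde p$ at flux $\tilde\theta$. It gives a moderate family $\tilde\lambda=F(j\tilde\theta)+o(1)$. Define
\[
 E=e(\eta)+w\tilde\lambda ,
\]
as a function of $\theta=1/(n+\eta)$. Any fixed power of $n$ is eventually less than $1/\kappa$. So the interval of $\theta$ has length at least $\kappa^2$, and (i) holds.

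By \eqref{eq:even}, $\mu_{\beta,\eta}$ is the image of $\mu_{\tilde p,\tilde\theta}$ under $t\mapsto e(\eta)+wt$. Proposition~\ref{prop:effective} and \eqref{eq:mass} now give
\[
 \mu_\theta\bigl([E-\kappa^N,E+\kappa^N]\bigr)\ge\theta\tilde\theta/4\ge\kappa^2,
\]
which is (iii).

Finally, $e(\eta)=e(0)+s\eta+O(n^C\kappa^2)$, and the error is $o(w)$. Our choices of $j$ and $\eta$ make $s\eta/w=-mj\tilde\theta+o(1)$. Therefore
\[
 E=e(0)+w\bigl(F(j\tilde\theta)-mj\tilde\theta+o(1)\bigr).
\]
By \eqref{eq:chord}, for large $n$ the value of $E$ at $\tilde\theta=a_2/j$ is either greater than both endpoint values or less than both. So $E$ has a critical point, which proves (ii).
\end{proof}

\section{Regular graphs}

Let $Y$ be $q+1$ regular, with a free cofinite action of $\pi$. Let $\mu_Y$ be the average of the spectral measures of $\delta$ over one vertex from each orbit.

\subsection{Location of singularities}
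Put $\zeta(u)=u^{-1}+qu$. This map is real on $\mathcal C$. It takes $\partial\Omega$ onto $[-q-1,q+1]$, and the circle $\abs u=q^{-1/2}$ onto $[-2\sqrt q,2\sqrt q]$. Say that $Z_Y$ \emph{continues across} $u_0\in\partial\Omega$ if, on arbitrarily small discs about $u_0$, there is a meromorphic function that agrees with $Z_Y$ on a component of the intersection of the disc with $\Omega$. On the two slits of $\Omega$ this allows continuation from either side.

\begin{Prop}\label{prop:boundary}
Let $I$ be a closed interval of positive length consisting of rough points of $\mu_Y$. Then $Z_Y$ does not continue across any $u_0\in\partial\Omega$ for which $\zeta(u_0)$ is interior to $I$ relative to $[-q-1,q+1]$.
\end{Prop}

\begin{proof}
Let $G(\zeta)=\int(\zeta-t)^{-1}d\mu_Y(t)$. Since $1-tu+qu^2=u(\zeta(u)-t)$, equation~\eqref{eq:zeta} gives
\begin{equation}\label{eq:logder}
 -\frac{Z_Y'(u)}{Z_Y(u)}=\frac{2\chi(X)u}{1-u^2}
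 +\abs{VX}\Bigl(\frac1u+\zeta'(u)G(\zeta(u))\Bigr)
\end{equation}
on $\Omega-\{0\}$. Suppose $Z_Y$ continues across $u_0$. The boundary of the component in the definition contains an arc of $\mathcal C$ near $u_0$. Choose $u_1$ inside this arc, other than $\pm1$ and $\pm q^{-1/2}$, where the continuation has neither a zero nor a pole and where $\zeta(u_1)\in I$. The map $\zeta$ is locally biholomorphic at $u_1$. By \eqref{eq:logder}, $G$ extends holomorphically through $\zeta(u_1)$ from one half plane. Stieltjes inversion then gives $\mu_Y$ a bounded density near a rough point, a contradiction.
\end{proof}

\begin{Thm}\label{thm:main}
Let $Y$ be the Cayley graph of $H$ with generators $a,b$. Every point of $[-4,4]$ is a rough point of $\mu_Y$, and $Z_Y$ continues across no point of $\partial\Omega$.
\end{Thm}

\begin{proof}
The element $h=a+a^{-1}+b+b^{-1}$ is fixed by the automorphism $a\mapsto b$, $b\mapsto a^{-1}$, which has order $4$. Here $p_0=2\cos2\pi x+2\cos2\pi\xi$. Each $t$ with $0<\abs t<4$ is a regular value, and its level set is one curve around $(0,0)$ or $(\frac12,\frac12)$. By Theorem~\ref{thm:rough} these points are rough, and hence so are their limits. Apply Proposition~\ref{prop:boundary} with $q=3$.
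\end{proof}

For $\Z$ actions and for the grid, continuation is what gives meaning to a functional equation relating $u$ and $1/(qu)$ \cite{clairZ, clairGrid}. For the graph of Theorem~\ref{thm:main}, no continuation of $Z_Y$ reaches both points.

\subsection{Groups of polynomial growth}
Roughness is a lower bound on a measure, so it passes to larger groups.

\begin{Thm}\label{thm:sub}
Let $\pi$ be a finitely generated group with a subgroup isomorphic to $H$. There is a connected $q+1$ regular graph $Y$, with a free cofinite action of $\pi$, such that $Z_Y$ continues across no point of the circle $\abs u=q^{-1/2}$.
\end{Thm}

\begin{proof}
Let $S$ be a finite generating set of $\pi$, and let $m\ge3$. The vertices of $Y$ are the triples $(g,i,\epsilon)\in\pi\times\Z/m\times\{\pm1\}$. Put one edge from $(g,i,\epsilon)$ to each of
\[
 (ga,i',\epsilon),\quad(gb,i',\epsilon)\qquad(i'\in\Z/m),
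\]
and one edge of a second kind to each of
\[
 (gs,i+1,\epsilon')\qquad(s\in S,\ \epsilon'=\pm1).
\]
Two edges of the first kind can change $i$ alone, and two of the second kind can change $\epsilon$ alone. Since $S$ generates, $Y$ is connected. It is regular with $q+1=4m+4\abs S$, and $\pi$ acts freely on the left.

Consider functions of the form $\epsilon f(g)$. The contributions to $\delta$ from edges of the second kind cancel, so $\delta$ acts on $f$ as $m(a+a^{-1}+b+b^{-1})$. When $f$ is supported at the identity, such a function is supported on a set of $2m$ orbit representatives. Normalize it, and complete it to an orthonormal basis of the functions on that set. This shows that $2m\mu_Y$ dominates the measure of Theorem~\ref{thm:main} dilated by $m$. So every point of $[-4m,4m]$ is rough for $\mu_Y$. Take $m$ large enough that $4m>2\sqrt q$, and apply Proposition~\ref{prop:boundary}.
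\end{proof}

This applies, for instance, to $SL_d(\Z)$ for $d\ge3$. For groups of polynomial growth it gives a dichotomy. The first half is standard, and does not require $Y$ to be regular.

\begin{Thm}\label{thm:poly}
Let $\pi$ be a finitely generated group of polynomial growth.
\begin{enumerate}
\item If $\pi$ is virtually abelian, then for every graph $Y$ with a free cofinite action of $\pi$, there is a finite subset of $\C$ such that $Z_Y$ continues analytically along every path that starts near $0$ and avoids that set.
\item Otherwise there is such a graph, connected and $q+1$ regular, for which $Z_Y$ continues across no point of the circle $\abs u=q^{-1/2}$.
\end{enumerate}
\end{Thm}

\begin{proof}
Passing to a subgroup of finite index multiplies $\Tr_\pi$ and $\chi(X)$ by the index, so in (1) we may assume $\pi=\Z^d$. By \eqref{eq:zeta} and Fourier transform, $uZ_Y'/Z_Y$ is the constant term in $x_1,\ldots,x_d$ of a rational function of $u,x_1,\ldots,x_d$, expanded in powers of $u$. Replace $u$ by $(ux_1\cdots x_d)^r$ with $r$ large. The constant term, evaluated at $u^r$, becomes the diagonal of a rational power series. By Lipshitz's theorem~\cite{lipshitz}, such a diagonal satisfies a nonzero linear differential equation with polynomial coefficients. So $Z_Y'/Z_Y$ continues along all paths avoiding a finite set, and then so does $Z_Y$.

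In (2), Gromov's theorem~\cite{gromov} says that $\pi$ is virtually nilpotent. It therefore has a torsion free nilpotent subgroup of finite index, which is not abelian. In this subgroup choose $a$ in the second center but not in the center, and $b$ not commuting with $a$. Then $[a,b]$ is central of infinite order. Every nontrivial normal subgroup of $H$ meets the center nontrivially, so $\langle a,b\rangle\cong H$. Apply Theorem~\ref{thm:sub}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{Example}[The cogrowth series]
Let $c_k$ count the words of length $k$ in $a^{\pm1},b^{\pm1}$ that equal the identity in $H$. Equivalently, $c_k$ counts the closed walks of length $k$ from the origin of the square grid that enclose signed area zero. With $G$ as in Proposition~\ref{prop:boundary},
\[
 \sum_kc_kx^k=x^{-1}G(x^{-1}).
\]
This function is holomorphic off the two real rays $\abs x\ge1/4$. By Theorem~\ref{thm:main} and Stieltjes inversion, it continues across no point of either ray. A solution of a linear differential equation with polynomial coefficients has only finitely many singular points. So the series is not D-finite, and it is not the diagonal of a rational function, as was expected in~\cite{ps}.
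\end{Example}

\begin{Example}[Higher Heisenberg groups]
Let $\pi$ be the product of $d$ copies of $H$ with their centers identified. Let $Y$ be its Cayley graph for the generators $a_1,b_1,\ldots,a_d,b_d$, so that $q+1=4d$. At fixed flux the $d$ copies commute and the trace factors over them. Hence
\[
 \mu_Y=\int_0^1\mu_\theta^{*d}\,d\theta ,
\]
where $\mu_\theta$ belongs to $h=a+a^{-1}+b+b^{-1}$. For any interval $J$ we have $\mu_\theta^{*d}(dJ)\ge\mu_\theta(J)^d$. The intervals in \eqref{eq:spike} therefore satisfy
$\mu_Y(dJ)\ge\abs J^{1/2+(d+1)\alpha}$. So every point of $[-4d,4d]$ is rough, and all of $\partial\Omega$ is again a natural boundary for $Z_Y$.
\end{Example}

\begin{Example}[Other generating sets]
Let $S=S^{-1}$ be any finite generating set of $H$ whose sum is rotation invariant. The image of $S$ generates $\Z^2$, so $p_0$ attains its maximum $\abs S$ only at the origin, and the maximum is nondegenerate. The level sets just below it are single regular curves. By Theorem~\ref{thm:rough}, the Cayley graph has a whole interval $[t_1,\abs S]$ of rough points. Its zeta function is singular along a segment beginning at $u=1/q$.

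For a specific case, let $S$ consist of $a$, $b$, $(ab)^{-1}$ and their inverses. An automorphism of order $3$ permutes the first three elements. The function $p_0$ is that of the triangular lattice. It has one maximum with value $6$, three saddles with value $-2$, and two minima with value $-3$. So every point of $[-2,6]$ is rough. Below $-2$ the level sets have two components, and Theorem~\ref{thm:rough} does not apply.
\end{Example}

\end{document}
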